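\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage{booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\lazy}{\textsc{Lazy}}
\newcommand{\ant}{\textsc{Anticipate}}
\newcommand{\rew}{\textsc{Rewind}}

\begin{document}
\title{Safe Commitments for Open Online Dial-a-Ride and TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In open online dial-a-ride, a single server has to carry out transportation
requests that are revealed over time in a metric space, and wants to finish as
early as possible. We give a deterministic algorithm with competitive ratio
$1+\sqrt2\approx2.414$ for general metric spaces and every capacity, which
improves on the best known bound of $2.457$. If preemption is allowed or the
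capacity is unbounded, a second algorithm achieves $(4+\sqrt7)/3\approx2.215$.
This includes open online TSP, for which the best known bound on general metric
spaces was $1+\sqrt2$. We also prove that $(4+\sqrt7)/3$ is best possible among
algorithms that do not leave the origin before the offline optimum of the known
requests has elapsed.
\end{abstract}

\section{Introduction}

An instance of online dial-a-ride consists of a metric space $(M,d)$ with an
origin $O\in M$ and a finite sequence of requests. A request $r=(a_r,b_r;t_r)$
is revealed at its release time $t_r$ and asks for an object to be brought from
its starting position $a_r$ to its destination $b_r$. The requests are handled
by one server, which is in $O$ at time~$0$, moves with at most unit speed, and
holds at most $c\in\N\cup\{\infty\}$ objects at once. The server has no
information about future requests, and does not know whether there are any.

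We study the \emph{open} problem, in which the cost is the time of the last
delivery and the server may finish anywhere. In the \emph{non-preemptive}
variant, an object can only leave the server at its destination. In the
\emph{preemptive} variant, it may be put down anywhere and collected again
later. Open online TSP is the case where $a_r=b_r$ for all requests.

A deterministic algorithm is \emph{$\rho$-competitive} if, on every instance,
its cost is at most $\rho$ times that of the offline optimum, which knows all
requests in advance but has to respect their release times. Its competitive
ratio is the smallest such $\rho$. No additive constant is allowed, and running
times are disregarded.

\paragraph*{\textbf{our results.}}

Balig\'acs, Disser, Mosis, and Weckbecker~\cite{BDMW} introduced the algorithm
\lazy{} and proved that it is $2.618$-competitive. Balig\'acs, Disser, Soheil,
and Weckbecker~\cite{BDSW} later showed that its ratio for the best parameter
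choice is exactly $3/2+\sqrt{11/12}\approx2.457$. To our knowledge, this is the
best bound known for the problem. We present an algorithm \ant{} that goes
below it.

\begin{theorem}\label{thm:ant}
\ant{} has competitive ratio $1+\sqrt2\approx2.414$ for non-preemptive open
online dial-a-ride on general metric spaces, for every capacity
$c\in\N\cup\{\infty\}$.
\end{theorem}

If the server can take back the decision to load a request, a second algorithm
does considerably better.

\begin{theorem}\label{thm:rew}
\rew{} has competitive ratio $(4+\sqrt7)/3\approx2.215$ for open online
dial-a-ride on general metric spaces, both in the preemptive variant with any
capacity $c\in\N\cup\{\infty\}$ and in the non-preemptive variant with
$c=\infty$.
\end{theorem}

On general metric spaces, no ratio below $1+\sqrt2$ was known even for TSP
(see~\cite{BS,BDT}).

\begin{corollary}\label{cor:tsp}
There is a $(4+\sqrt7)/3$-competitive algorithm for open online TSP on general
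metric spaces.
\end{corollary}

Call an algorithm \emph{patient} if its server stays in the origin until the
first time $t$ at which some request is known and the offline optimum of the
known requests is at most $t$. Both \rew{} and \lazy{} (with parameter at
least~$1$) are patient. Within this class, Theorem~\ref{thm:rew} and
Corollary~\ref{cor:tsp} are optimal.

\begin{theorem}\label{thm:lower}
Every patient algorithm for open online TSP has competitive ratio at least
$(4+\sqrt7)/3$, even on the real line.
\end{theorem}

Table~\ref{tab:bounds} compares our bounds with the earlier ones. We do not
determine the competitive ratio of the unrestricted problems, and we do not
improve their lower bounds. It also remains open whether $(4+\sqrt7)/3$ can be
attained without preemption for finite capacities.

\begin{table}[t]
\centering
\setlength{\tabcolsep}{6pt}
\begin{tabular}{lccc}
\toprule
variant & lower bound & previous upper bound & new upper bound\\
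\midrule
non-preemptive, $c<\infty$ & $2.0585$~\cite{BDS} & $2.457$~\cite{BDSW} & $\mathbf{2.414}$\\
preemptive & $2.0346$~\cite{Bjelde} & $2.457$~\cite{BDSW} & $\mathbf{2.215}$\\
TSP & $2.0346$~\cite{Bjelde} & $2.414$~\cite{BS} & $\mathbf{2.215}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Bounds (rounded) for open online dial-a-ride on general metric spaces.
The new bounds for the first two variants are also improvements on the real
line.}
\label{tab:bounds}
\end{table}

Our algorithms take two ingredients from \lazy~\cite{BDMW}: they wait until a
multiple of the current optimum, and they return to the origin whenever this is
possible by that time. The authors of~\cite{BDMW} trace the general idea to
Lipmann~\cite{Lipmann}. Giving up a tour in favor of a fresh start from the
origin also underlies the bounds of $1+\sqrt2$ in~\cite{BS,Bjelde}. Our analysis
shares with~\cite{BDMW,BDSW} the distinction whether the optimum visits the
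server's last destination before or after it loads the first new request. The
bottleneck of \lazy{}, an instance with two rides in opposite
directions~\cite{BDMW}, is the extremal case of our Lemma~\ref{lem:gap}\,a).

The new elements are the following. We isolate a condition under which a server
can safely ignore all further requests until its tour is complete. \rew{} keeps
its actions reversible up to the moment from which this condition is guaranteed.
Without preemption, actions cannot be reversed. We show, however, that an
instance on which this matters contains two distant destinations that are
revealed early. \ant{} detects this from the diameter of the known requests and
then starts \emph{before} the current optimum has elapsed.

\paragraph*{\textbf{related work.}}

Before \lazy{}, the upper bounds for the non-preemptive open problem were
$3.41$~\cite{Krumke} and $2.70$~\cite{Birx} on general metric spaces, and
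$2.94$~\cite{BD} and $2.67$~\cite{BDS} on the line. Birx~\cite{Birx} showed that
schedule-based algorithms, which never interrupt a tour, cannot be better than
$2.5$-competitive. Our algorithms do interrupt tours. For the preemptive
variant, Bjelde et al.~\cite{Bjelde} obtained $1+\sqrt2$ on the line, and
Balig\'acs et al.~\cite{BDSW} obtained $2.366$ on the half-line.
Theorem~\ref{thm:rew} improves both. The half-line bound of $2.366$ also holds
without preemption, and for finite capacities we do not improve it in that case.

For open online TSP, Bonifaci and Stougie~\cite{BS} proved the bound
$1+\sqrt2$ on general metric spaces. Smaller ratios are known in one dimension:
the ratio on the line is $2.0346$~\cite{Bjelde}, and Balig\'acs, Disser, and
Thelen~\cite{BDT} recently showed that on the half-line it lies between $1.646$
and $1.75$. The closed problem, where the server must return to the origin, is
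settled on general metric spaces, with a ratio of~$2$~\cite{AKR,Ausiello,FS}.
We refer to~\cite{BDMW} for other objectives and restricted adversaries.

\section{Notation and definition of the algorithms}

We work in the usual continuous model: any two points are joined by a shortest
path, and the server may stop or turn anywhere. We write $|x|:=d(O,x)$. As
in~\cite{BDMW}, release times are positive. Several requests may have the same
release time, and requests released at time $t$ are revealed before the
algorithm takes any decision at time $t$.

Let $R(t)$ be the set of requests released up to and including time $t$. A
\emph{schedule} $Q$ is an offline solution, i.e., it starts in $O$ at time $0$
and respects the release times. It ends with its last delivery, at time $|Q|$.
We fix an optimal schedule $\opt[t]$ for $R(t)$ and let $\opt(t)$ be its
completion time.\footnote{As in earlier work, we assume that the optimum is
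attained. Without preemption, this is automatic.} By $\Delta(t)$ we denote the
diameter of the set consisting of $O$ and all starting positions and
destinations in $R(t)$. The functions $\opt(\cdot)$ and $\Delta(\cdot)$ are
non-decreasing, right-continuous step functions. We have $\opt(t)\geq\Delta(t)$
for all $t$, and $\opt(t)\geq t$ if $t$ is a release time.

Both algorithms have a waiting parameter $\alpha$, namely $\alpha=\sqrt2$ for
\ant{} and $\alpha=(1+\sqrt7)/3$ for \rew. We set
\begin{equation*}
\rho:=\alpha+1,\qquad \delta:=\alpha-1,\qquad \beta:=1+\frac{2}{3\alpha},\qquad
\kappa:=\alpha-(2-\alpha)\beta .
\end{equation*}
Then $\alpha\beta=\rho-1/3$ and $\kappa=2(3\alpha^2-2\alpha-2)/(3\alpha)$. Thus
$\kappa=4\delta/3$ for \ant{} and $\kappa=0$ for \rew. In both cases,
$\beta>\alpha$, $\beta\geq4/3$, and $\beta\geq1+1/\rho$.

The server is either \emph{free} or \emph{committed}. A free server revises its
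plan whenever a request is released. When it \emph{commits}, at a time $\tau$,
it has a plan that serves the rest of $R(\tau)$, and it ignores all further
requests until this plan is complete. We describe a commitment by the triple
$(\tau,F,q)$, where $F$ is the time and $q$ the position at which the plan ends.
The point $q$ will always be the endpoint of $\opt[\tau]$, so it is the
destination of a request in $R(\tau)$. Requests released after the most recent
commitment are called \emph{pending}. Before the first commitment, all released
requests are pending. The server also keeps a \emph{base} $p$, which is either
the endpoint of its last commitment or the origin.

Suppose that there are pending requests at time $t$. Let $T:=\opt(t)$, and let
$a$ and $u$ be the place and the time at which $\opt[t]$ first loads a pending
request. The \emph{late plan} is the following. The server waits at its base,
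leaves it at time $\alpha T-\gamma$, where
\begin{equation*}
\gamma:=d(p,a)-u,
\end{equation*}
and takes a shortest path to $a$, where it arrives at time $\alpha T+u$. From
then on, it copies $\opt[t]$ with a delay of $\alpha T$, and omits the loading
and unloading of requests that it has already served. The plan ends at time
$\rho T$ in the endpoint of $\opt[t]$. It is \emph{feasible} if the server is at
its base by time $\alpha T-\gamma$. We will prove that this is always the case.
Since $u\geq|a|$, we have $\gamma\leq|p|$.

Algorithm~\ref{alg:frame} shows the part that both algorithms have in common.
To \emph{return to the base} means the following. If the server is waiting at
$p$, it stays there. If it is already on its way back to $p$, it continues. If
it has left $p$ under its current plan, it retraces its path at unit speed.

\begin{algorithm}[h]
\caption{Common framework}\label{alg:frame}
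initialize: $p\gets O$, the server is free

\vspace{.1cm}\hrule\vspace{.1cm}

\emph{upon a release while free, or upon completing a commitment (a
\textbf{reset} at time $t$):}\\
\If{a commitment has just been completed in $q$}{$p\gets q$, the server becomes free}
abandon the plan and return to the base, arriving at time $\bar t$\\
\If{$\bar t+|p|\leq\alpha\cdot\opt(t)$ (the \textbf{test})}{
continue from $p$ to $O$ on a shortest path, $p\gets O$}
\If{there are pending requests}{adopt the late plan}

\vspace{.1cm}\hrule\vspace{.1cm}

\emph{as soon as the server is free, there are pending requests, and
$t\geq\beta\cdot\opt(t)$:}\\
commit to the current plan
\end{algorithm}

\ant{} adds two rules, which apply when the server is free and there are pending
requests.
\begin{enumerate}[({A}1)]
\item If the server is about to load a request, it first commits to its plan.
\item If the server is in $O$ at a time $t$ with
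$t=\Delta(t)\geq(1-\delta)\cdot\opt(t)$, it commits to copying $\opt[t]$ with a
delay of $t$, omitting requests that it has already served.
\end{enumerate}
We call commitments made by (A2) \emph{early} and all others \emph{late}. By
(A1), a free server is always empty.

\rew{} uses neither of these rules, so a free server may hold requests. It adds
two different rules. For the second one, call a pending request $r$ \emph{far}
if $d(q,a_r)>t_r$, where $q$ is the endpoint of the last commitment.
\begin{enumerate}[(R1)]
\item While retracing its path, the server also undoes its loading and unloading
operations, except for requests that it has delivered. It thus reaches the base
empty, with every unserved request at its starting position. In the
non-preemptive variant with $c=\infty$, it instead keeps the requests on board
and later omits loading them.
\item If a far request is pending when a commitment $(\tau,F,q)$ is completed,
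and the test fails, the server nevertheless sets $p\gets O$ and walks to $O$
along a shortest path $\pi$. At each reset during this walk at which the test
fails, including the one at time $F$, the late plan is modified as follows. An
imaginary \emph{guide} leaves $O$ at time $\alpha T$, follows $\pi$ backwards to
$q$, takes a shortest path to $a$, waits there until time $\alpha T+u$, and
continues as in the late plan. The server walks along $\pi$ until it meets the
guide, and then moves with it. After the meeting, returning to the base means
retracing the path of the guide.
\end{enumerate}
The plan in (R2) is \emph{feasible} if the server meets the guide on $\pi$ and
the guide reaches $a$ by time $\alpha T+u$.

\section{Analysis of the framework}

The statements of this section apply to both algorithms. The central notion says
that, after a commitment, the server can join any offline schedule with the
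delay that the late plan prescribes.

\begin{definition}
A commitment $(\tau,F,q)$ is \emph{safe} if, for every schedule $Q$ that serves
$R(\tau)$ and possibly further requests, and for every point $a$ that $Q$ visits
at a time $u\in[\tau,|Q|]$, we have
\begin{equation*}
F+d(q,a)-u\leq\alpha|Q|.
\end{equation*}
\end{definition}

In particular, if the commitment is safe, then a late plan with base $q$ that is
adopted at time $F$ is feasible. To decide whether a commitment is safe, we have
to know how far from $q$ other schedules can end. Let $q$ be the endpoint of
$\opt[\tau]$. The \emph{gap} at time $\tau$ is
\begin{equation*}
e:=\inf\bigl\{|S|-d(q,z)\colon S\text{ is a schedule for }R(\tau)
\text{ that ends in }z\bigr\}.
\end{equation*}

\begin{lemma}\label{lem:gap}
Let $T=\opt(\tau)$, and let $q$ and $e$ be as above.
\begin{enumerate}[a)]
\item We have $e\geq T/3$.
\item If a schedule $Q$ serves $R(\tau)$ and possibly further requests, and
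visits $a$ at time $u\leq|Q|$, then $d(q,a)\leq\max\{u-e,\;T+|Q|-u\}$.
\item If $e<\delta T$, then $\Delta(\delta T)>(1-\delta)T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a schedule for $R(\tau)$ that ends in $z$. Then $|S|\geq T$. Both $q$
and $z$ are destinations of requests in $R(\tau)$, so both are visited by $S$
and by $\opt[\tau]$.

a) We have $|z|+d(q,z)\leq T$ and $|q|+d(q,z)\leq|S|$. Together with
$d(q,z)\leq|q|+|z|$, this gives $3d(q,z)\leq T+|S|$. Hence
$|S|-d(q,z)\geq(2|S|-T)/3\geq T/3$.

b) Let $S$ be the restriction of $Q$ to $R(\tau)$, cut off after the last
delivery of such a request. If $|S|\leq u$, then
$d(q,a)\leq d(q,z)+u-|S|\leq u-e$. Otherwise,
$d(q,a)\leq d(q,z)+|S|-u\leq T+|Q|-u$.

c) Choose $S$ with $|S|-d(q,z)<\delta T$. Then $d(q,z)>(1-\delta)T$. The
schedule $S$ delivers a request at $q$ by time $|S|-d(q,z)<\delta T$, and
$\opt[\tau]$ delivers a request at $z$ by time $T-d(q,z)<\delta T$. Both
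requests are thus in $R(\delta T)$, and $\Delta(\delta T)\geq d(q,z)$.\qed
\end{proof}

\begin{lemma}\label{lem:safe}
A commitment $(\tau,\rho T,q)$ with $T=\opt(\tau)$ is safe if
$\tau\geq(1+1/\rho)T$ and $\alpha\tau\geq\rho T-e$. In particular, it is safe if
$\tau\geq\beta T$.
\end{lemma}

\begin{proof}
Let $Q$ visit $a$ at time $u\in[\tau,|Q|]$. We apply Lemma~\ref{lem:gap}\,b). If
$d(q,a)\leq u-e$, then
$\rho T+d(q,a)-u\leq\rho T-e\leq\alpha\tau\leq\alpha|Q|$. Otherwise,
\begin{equation*}
\rho T+d(q,a)-u\leq(\rho+1)T+|Q|-2\tau\leq|Q|+(\rho-2)\tau
=|Q|+\delta\tau\leq\alpha|Q|.
\end{equation*}
The second statement follows from $\beta\geq1+1/\rho$, $\alpha\beta=\rho-1/3$,
and Lemma~\ref{lem:gap}\,a).\qed
\end{proof}

Next, we bound the cost of abandoning a plan. Suppose that a late plan with
values $T'$ and $\gamma'$ is abandoned at time $t'$, after the server has left
its base. Since the server has not committed, we have $t'\leq\beta T'$. It left
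the base at time $\alpha T'-\gamma'$, so its way back has length at most
\begin{equation}\label{eq:way}
t'-\alpha T'+\gamma'\leq(\beta-\alpha)T'+\gamma',
\end{equation}
and it arrives at the base at time
\begin{equation}\label{eq:back}
\bar t\leq2t'-\alpha T'+\gamma'=\alpha t'+(2-\alpha)t'-\alpha T'+\gamma'
\leq\alpha t'-\kappa T'+\gamma'.
\end{equation}
For the plan in (R2), the same holds with $\gamma'=0$ once the server has met
the guide.

We call the server \emph{settled} after a reset at time $t$ if its base is $O$
and it arrives there by time $\alpha\cdot\opt(t)$. This is the case exactly if
the test succeeds. In particular, the server is settled after the very first
reset.

\begin{lemma}\label{lem:settled}
A settled server remains settled until its next commitment, and all late plans
that it adopts in the meantime are feasible.
\end{lemma}

\begin{proof}
With base $O$, we have $\gamma\leq0$, so the late plan of a settled server is
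feasible. Consider the next reset, at a release time $t\leq\opt(t)$. If the
server is still on its way to $O$, it arrives in time because $\opt(\cdot)$ is
non-decreasing. If it is waiting in $O$, then $\bar t=t$. If it has left $O$,
then $\bar t\leq\alpha t$ by~\eqref{eq:back}. In all cases,
$\bar t\leq\alpha\cdot\opt(t)$.\qed
\end{proof}

Finally, let the last commitment $(\tau,F,q)$ satisfy $|q|\leq\tau$, and let $r$
be pending at time $t$. The schedule $\opt[t]$ visits $q$ and loads $r$, and
neither can happen before time $|q|$. Therefore,
\begin{equation}\label{eq:far}
\opt(t)\geq|q|+d(q,a_r).
\end{equation}

\section{Analysis of \ant}

In this section, we prove Theorem~\ref{thm:ant}. We have $\alpha=\sqrt2$, and we
set $\mu:=\beta-\alpha=1-2\sqrt2/3$. We will use that
\begin{equation*}
\alpha\delta=1-\delta,\qquad 1+1/\rho=\alpha,\qquad \delta+3\mu=1-\delta,\qquad
3\mu<\delta,\qquad \kappa>0.55>\delta .
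\end{equation*}

Every commitment $(\tau,F,q)$ of \ant{} satisfies, with $T=\opt(\tau)$,
\begin{equation}\label{eq:props}
|q|\leq\tau,\qquad \alpha\delta T\leq\tau,\qquad F\leq\tau+T,\qquad F\leq\rho T.
\end{equation}
For a late commitment, this follows from $\tau\geq\alpha T$, $F=\rho T$, and
$|q|\leq T$. For an early one, it follows from (A2), $F=\tau+T$, and
$|q|\leq\Delta(\tau)=\tau\leq T$.

We first show that a safe commitment allows the algorithm to continue, and then
that all commitments are safe.

\begin{lemma}\label{lem:antfeasible}
If a commitment $(\tau,F,q)$ of \ant{} is safe, then all late plans adopted
between time $F$ and the next commitment are feasible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:settled}, it suffices to consider the resets before the first
successful test. At these resets, the base is $q$. Let $T_0:=\opt(\tau)$ and
$G:=\delta T_0$, so that $\tau\geq\alpha G$ by~\eqref{eq:props}. We call a
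pending request $r$ \emph{near} if
\begin{equation*}
g_r:=d(q,a_r)-\max\{|a_r|,t_r\}\leq G.
\end{equation*}
No schedule loads $r$ before time $\max\{|a_r|,t_r\}$. Thus, if all pending
requests are near, the late plan has $\gamma\leq G$. We show by induction over
these resets that all pending requests are near and that the plan is feasible.

\emph{Base case:} The first reset takes place at time $F$, and its plan is
feasible because the commitment is safe. Let $r$ be pending. We have
$g_r\leq|q|$, and $g_r\leq\opt(F)-|q|-\tau$ by~\eqref{eq:far}. Since the test
fails, $\alpha\cdot\opt(F)<F+|q|$. This yields
\begin{align*}
(\alpha+\delta)g_r&\leq\alpha\bigl(\opt(F)-|q|-\tau\bigr)+\delta|q|<F-\alpha\tau\\
&\overset{\eqref{eq:props}}{\leq}T_0-\delta\tau
\overset{\eqref{eq:props}}{\leq}(1-\delta+\delta^2)T_0=(\alpha+\delta)G,
\end{align*}
so $r$ is near.

\emph{Induction step:} Consider a later reset, at a release time $t$, and let
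$T:=\opt(t)\geq\max\{t,T_0\}$. We claim that
\begin{equation}\label{eq:claim}
\bar t\leq\alpha t\qquad\text{and}\qquad\bar t+G\leq\alpha T.
\end{equation}
If the server is waiting in $q$, then $\bar t=t$, and~\eqref{eq:claim} follows
from $G\leq\delta T$. Otherwise, the server left $q$ under a plan with values
$T'$, $\gamma'$, $a'$, $u'$ that was abandoned at a time $t'\leq t$. By the
induction hypothesis, $\gamma'\leq G$. In view of~\eqref{eq:back}, both parts
of~\eqref{eq:claim} follow once we show that $\gamma'+G\leq\kappa T'$.

For $\gamma'\leq0$, this holds because $G\leq\delta T'\leq\kappa T'$. For
$\gamma'>0$, we have $d(q,a')>u'$, so the optimal schedule underlying that plan
visits $q$ only after time $u'>\tau$. Hence
$T'\geq u'+d(q,a')=2u'+\gamma'\geq2\alpha G+\gamma'$, and
\begin{equation*}
\kappa T'\geq0.55\,(2.8\,G+\gamma')=1.54\,G+0.55\,\gamma'\geq G+\gamma'.
\end{equation*}
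This proves~\eqref{eq:claim}.

Now let $r$ be released at time $t$. Since the test fails, we have
\begin{equation*}
\alpha\bigl(|q|+d(q,a_r)\bigr)\overset{\eqref{eq:far}}{\leq}\alpha T
<\bar t+|q|\overset{\eqref{eq:claim}}{\leq}\alpha t+|q|.
\end{equation*}
Thus $d(q,a_r)<t=t_r$, and $r$ is near. All pending requests are therefore near,
the new plan has $\gamma\leq G$, and it is feasible by~\eqref{eq:claim}.\qed
\end{proof}

\begin{lemma}\label{lem:early}
Every early commitment is safe.
\end{lemma}

\begin{proof}
Let $(\tau,F,q)$ be early and $T=\opt(\tau)$, so that $F=\tau+T$ and
$\tau=\Delta(\tau)\geq(1-\delta)T$. Following $\opt[\tau]$ and then returning to
$O$ gives a closed walk of length at most $T+|q|$ through two points at distance
$\Delta(\tau)$. Hence $|q|\geq2\tau-T$.

Let $Q$ serve $R(\tau)$, so that $|Q|\geq T$, and let it visit $a$ at time
$u\in[\tau,|Q|]$. If $Q$ visits $q$ by time $u$, then $d(q,a)\leq u-|q|$, and
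\begin{equation*}
F+d(q,a)-u\leq\tau+T-|q|\leq2T-\tau\leq\alpha T\leq\alpha|Q|.
\end{equation*}
Otherwise, $Q$ visits $q$ after time $u$. Then $d(q,a)\leq|Q|-u$, and
\begin{equation*}
F+d(q,a)-u\leq\tau+T+|Q|-2\tau\leq|Q|+\delta T\leq\alpha|Q|.
\end{equation*}
In both cases, the required inequality holds.\qed
\end{proof}

The next lemma is the reason for rule (A2). It shows that, whenever (A1) would
force an unsafe commitment, (A2) has intervened before.

\begin{lemma}\label{lem:late}
If all plans adopted up to a late commitment of \ant{} are feasible, then this
commitment is safe.
\end{lemma}

\begin{proof}
Let $\tau$ be the time of the commitment and $T=\opt(\tau)$. If
$\tau\geq\beta T$, we are done by Lemma~\ref{lem:safe}. Otherwise, the
commitment is made by (A1) at time $\tau=\alpha T+u$, where $u<\mu T$. The
pending request $r$ that is about to be loaded then satisfies
$t_r\leq u<\mu T$. We have $\tau\geq\alpha T=(1+1/\rho)T$ and
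$\alpha\tau\geq2T=\rho T-\delta T$. By Lemma~\ref{lem:safe}, it suffices to show
that the gap at time $\tau$ is at least $\delta T$.

Suppose that it is smaller, and let $t_0:=\delta T$. By
Lemma~\ref{lem:gap}\,c), we have $\Delta(t_0)>(1-\delta)T>t_0$. Let $t^*$ be the
first time after $t_0$ with $\Delta(t^*)\leq t^*$. Since $\Delta$ is
non-decreasing and right-continuous, and since
$\Delta(T)\leq\Delta(\tau)\leq T$, this time exists and satisfies
\begin{equation}\label{eq:tstar}
(1-\delta)T<t^*=\Delta(t^*)\leq T<\tau.
\end{equation}
We show that (A2) applies at time $t^*$.

Let $(\tau',F',q')$ be the preceding commitment. If there is none, let
$\tau'=F'=0$ and $q'=O$. Since $r$ is pending, we have $\tau'<t_r<\mu T$.
By~\eqref{eq:props},
\begin{equation*}
|q'|<\mu T\qquad\text{and}\qquad
F'\leq\Bigl(1+\frac1{\alpha\delta}\Bigr)\tau'<3\mu T<t_0 .
\end{equation*}
The server is free during $[F',\tau)$. Every plan in this period has a base
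$p\in\{q',O\}$ and values $T'\leq T$ and $\gamma'\leq|p|\leq|q'|$.
By~\eqref{eq:way}, at any time in this period, the way back to the base and on
to $O$ therefore has length at most $\mu T+2|q'|<3\mu T$.

Let $t_1$ be the time of the last reset in $[F',t_0]$. There is such a reset
because $\tau'<t_r<t_0$. No request is released in $(t_1,t_0]$, so
$\opt(t_1)=\opt(t_0)\geq\Delta(t_0)>(1-\delta)T$. At this reset, we have
\begin{equation*}
\bar t+|p|<t_0+3\mu T=(1-\delta)T<\opt(t_1).
\end{equation*}
The test thus succeeds, and the server arrives in $O$ before time
$(1-\delta)T<t^*$. With base $O$, it only leaves $O$ at a time $s$ with
$s\geq\alpha\cdot\opt(s)$. There is no such time in $[t_1,t^*]$, because
$\opt(s)>t_0\geq s$ for $s\in[t_1,t_0]$, and $\opt(s)\geq\Delta(s)\geq s$ for
$s\in[t_0,t^*]$.

At time $t^*$, the server is therefore free and in $O$, the request $r$ is
pending, and $t^*=\Delta(t^*)>(1-\delta)T\geq(1-\delta)\cdot\opt(t^*)$
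by~\eqref{eq:tstar}. By (A2), the server commits at time $t^*\in(\tau',\tau)$.
This contradicts the choice of $\tau'$.\qed
\end{proof}

We can now prove Theorem~\ref{thm:ant}. All plans before the first commitment
are feasible by Lemma~\ref{lem:settled}. By induction,
Lemmas~\ref{lem:antfeasible}--\ref{lem:late} show that all commitments are safe
and all plans are feasible. A free server with pending requests eventually
commits. Hence there is a last commitment $(\tau,F,q)$, and $R(\tau)$ contains
all requests. They are served by time $F\leq\rho\cdot\opt(\tau)$,
by~\eqref{eq:props}. The ratio $\rho=1+\sqrt2$ is attained on the line by the
single request $(1,1;2)$, for which the optimum is $2$ and the late plan ends at
time $2\rho$.

\section{Analysis of \rew}

We turn to Theorem~\ref{thm:rew}. Here, $\alpha=(1+\sqrt7)/3$ is the positive
root of $3\alpha^2-2\alpha-2$, so that $\kappa=0$. Rule (R1) can be carried out
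in both variants of the theorem. With preemption, the load at each point of the
way back is a subset of the load that the server had at that point on its way
out. With $c=\infty$, requests that remain on board do not obstruct any later
plan. In either case, returning takes no more time than stated
in~\eqref{eq:back}.

Every commitment $(\tau,F,q)$ of \rew{} has $\tau\geq\beta\cdot\opt(\tau)$ and
$F=\rho\cdot\opt(\tau)$, and is safe by Lemma~\ref{lem:safe}. It only remains to
check that the plans can be executed.

\begin{lemma}\label{lem:rewfeasible}
All plans of \rew{} are feasible.
\end{lemma}

\begin{proof}
Before the first commitment, this follows from Lemma~\ref{lem:settled}. Consider
the period between the completion of a commitment $(\tau,F,q)$ and the next
commitment. Let $T_0:=\opt(\tau)$, so that $|q|\leq T_0\leq\tau$. By
Lemma~\ref{lem:settled}, it suffices to consider the resets before the first
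successful test. We distinguish two cases.

\emph{Case 1} (no far request is pending at time $F$): The base is $q$. We show
by induction that, at each of these resets, no pending request is far and the
plan is feasible. Note that $\gamma\leq0$ if no pending request is far. The plan
adopted at time $F$ is feasible because the commitment is safe.

At a later reset, at a release time $t$, we have $\bar t\leq\alpha t$. Indeed,
either $\bar t=t$, or~\eqref{eq:back} applies with $t'\leq t$ and
$\gamma'\leq0$. If a request released at time $t$ were far,
then~\eqref{eq:far} would give
$\alpha\cdot\opt(t)>\alpha(|q|+t)\geq\bar t+|q|$, and the test would succeed.
So no pending request is far. The new plan is feasible because
$\bar t+\gamma\leq\alpha t\leq\alpha\cdot\opt(t)$.

\emph{Case 2} (a far request $r$ is pending at time $F$): Rule (R2) applies, and
$d(q,a_r)>t_r>\tau$. If a reset occurs at a time $t$ after the server has met
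the guide, then $\bar t\leq\alpha t\leq\alpha\cdot\opt(t)$ by~\eqref{eq:back},
and the test succeeds. It remains to consider a reset at a time $t\geq F$ at
which the server is still walking along $\pi$ towards $O$ and the test fails.
With $T:=\opt(t)$, this means that
\begin{equation}\label{eq:fail}
\alpha T<F+|q|.
\end{equation}

We first show that $t\leq\alpha T$. This is clear if $t$ is a release time.
Otherwise, $t=F$. The schedule $\opt[t]$ visits $a_r$ at a time between
$\tau\geq\beta T_0\geq4T_0/3$ and $T$. By Lemma~\ref{lem:gap}\,a) and b), we
thus have $d(q,a_r)\leq T-T_0/3$. It follows that $T>\tau+T_0/3$ and
\begin{equation*}
\alpha T>\alpha\beta T_0+T_0/3=\rho T_0=F.
\end{equation*}
So the guide does not leave $O$ before time $t$. By~\eqref{eq:fail}, it leaves
before the server would arrive in $O$. Hence they meet on $\pi$.

Second, we show that $\opt[t]$ visits $q$ by time $u$. If not, it visits both
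$q$ and $a_r$ at time $u$ or later, since it loads no pending request before
time $u$. Then $T\geq u+d(q,a_r)>2\tau$, and
\begin{equation*}
\alpha T>2\alpha\beta T_0=(2\alpha+4/3)T_0>(\alpha+2)T_0\geq F+|q|,
\end{equation*}
contradicting~\eqref{eq:fail}. Therefore, $|q|+d(q,a)\leq u$, and the guide
reaches $a$ by time $\alpha T+u$. The plan is feasible.\qed
\end{proof}

As in the previous section, the last commitment covers all requests. It is
completed at $\rho$ times the optimum, and the request $(1,1;2)$ shows that the
ratio is no smaller than $\rho=(4+\sqrt7)/3$. This proves
Theorem~\ref{thm:rew}. Since TSP is a special case of the variant with
$c=\infty$, Corollary~\ref{cor:tsp} follows.

\section{Lower bound for patient algorithms}

In this section, we prove Theorem~\ref{thm:lower}. The instance starts with two
requests on opposite sides of the origin, as in the lower bound for \lazy{}
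in~\cite{BDMW}. An arbitrary algorithm may then react by postponing one of them.
We punish this by releasing a request that leaves the server halfway between two
unserved requests, a device familiar from lower bounds on the
line~\cite{Ausiello,Bjelde}.

\begin{proof}[of Theorem~\ref{thm:lower}]
Let $\rho=(4+\sqrt7)/3$, and suppose that a patient algorithm has a competitive
ratio below $\rho$ on the line with $O=0$. At time $1$, we release requests at
$-1$ and $1$. The optimum is $3$, so the server is still in $0$ at time $3$. By
symmetry, we may assume that it visits $-1$ before $1$, for the first time at
$t_1\geq4$. It needs at least $2$ more time units, so $t_1+2<3\rho$, i.e.,
$t_1<2+\sqrt7$.

From now on, we only release requests at position $2-t$ at times $t\geq4$. An
offline server that visits $1$ at time $1$ and then keeps moving to the left
serves each of them on release. The optimum therefore always equals the last
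release time.

At time $t_1$, we release a request at $2-t_1$. If the server visits $1$ before
$2-t_1$, it finishes no earlier than at time $t_1+2+(t_1-1)$, and its ratio is
at least
\begin{equation*}
2+\frac1{t_1}>2+\frac1{2+\sqrt7}=\rho.
\end{equation*}
It therefore visits $2-t_1$ first, at a time $t_2\geq2t_1-3$. Since it still has
to reach $1$, we have $t_2+t_1-1<\rho t_1$. With $t_1\geq4$ and $\rho<5/2$, this
implies $t_2<2t_1-1$.

Let $y(t)$ be the distance between the server and the point $1$ at time $t$. We
have $y(t_2)=t_1-1>(t_2-1)/2$, and $y$ eventually vanishes. Let $t_3$ be the
first time after $t_2$ with $y(t_3)=(t_3-1)/2$. The request at $1$ is unserved
at this time. From $y(t_3)\geq y(t_2)-(t_3-t_2)$, we obtain
\begin{equation*}
3t_3\geq2t_1+2t_2-1\geq6t_1-7\geq17.
\end{equation*}
At time $t_3$, we release a request at $2-t_3$. The server is now in the
midpoint of the interval $[2-t_3,1]$ and has to visit both ends, which takes at
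least $\frac32(t_3-1)$ time units. Its ratio is at least
\begin{equation*}
\frac{t_3+\frac32(t_3-1)}{t_3}=\frac52-\frac3{2t_3}\geq\frac{38}{17}>\rho,
\end{equation*}
a contradiction.\qed
\end{proof}

The instance consists of TSP requests only, so the bound applies to dial-a-ride
with every capacity, with or without preemption. Any improvement of
Theorem~\ref{thm:rew} or Corollary~\ref{cor:tsp} therefore requires an algorithm
that, like \ant, sometimes moves before the current optimum has elapsed.

\end{document}
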